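\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\av}{\mathsf{av}}
\newcommand{\Pl}{\mathsf{Pl}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\sm}{\mathrm{sm}}
\setlist[enumerate]{label=(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
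\newtheorem{problem}[theorem]{Problem}

\begin{document}
\title{The Space of Places Determines the Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Ostrowski's Theorem, the places of a number field form a countable discrete space, which remembers nothing about the field. We prove that number fields are the only finitely generated fields of characteristic zero for which this happens. For all the others, every homeomorphism between spaces of places is induced by a unique isomorphism of fields. The bare topological space of absolute values, and hence the geometric theory of absolute values up to Morita equivalence, also determines the field.

The result includes function fields of curves: for instance, the homeomorphism group of the space of places of $\Q(t)$ is $\mathrm{PGL}_2(\Q)$. The rigidity comes from the way the Archimedean and $p$-adic places are glued to the places that are trivial on $\Q$.
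\end{abstract}

\maketitle

Ostrowski's Theorem starts from a field and describes its absolute values. Ng and Vickers \cite{NV} recast it as a statement about a \emph{space}, and observed that the topology of that space carries algebraic information which a list of absolute values does not. They close by asking for a description of the spaces of absolute values and of places of $\Q$. Behind these problems lies a broader one: what does the gluing of Archimedean to non-Archimedean absolute values tell us about the algebra?

This paper shows that, once the field contains a transcendental element, the gluing tells us everything. Write $\av(K)$ for the set of all absolute values on a field $K$, with the topology of pointwise convergence. Write $\Pl(K)$ for the space of \emph{places}, i.e.\ non-trivial absolute values up to equivalence, with the quotient topology.

\begin{maintheorem}
Let $K$ and $L$ be finitely generated fields of characteristic zero, and suppose that $K$ is not a number field.
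\begin{enumerate}
\item Every homeomorphism $\Pl(K)\to\Pl(L)$ is induced by a unique field isomorphism $L\to K$.
\item For every homeomorphism $H\colon\av(K)\to\av(L)$, there is a unique field isomorphism $\varphi\colon L\to K$ such that $H(a)$ is equivalent to $a\circ\varphi$ for all $a\in\av(K)$.
\end{enumerate}
\end{maintheorem}

The homeomorphisms are arbitrary. They are not assumed to respect a sheaf of functions, the restriction to $\Q$, the distinction between Archimedean and non-Archimedean, or (in the second part) the equivalence of absolute values. Number fields must be excluded, since $\av(\Q)$ is homeomorphic to $\av(\Q(i))$.

The theorem sits between two lines of earlier work.
\begin{enumerate}[label=(\alph*)]
\item \emph{Reconstruction.} By theorems of Neukirch, Uchida and Pop \cite{Pop}, an infinite finitely generated field is determined, up to perfection, by its absolute Galois group. Voevodsky \cite{Voe} recovers normal varieties over finitely generated fields of characteristic zero from their \'etale toposes. The closest precedent that uses only a topological space is due to Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}. In characteristic zero, they show that the Zariski topology determines a normal projective variety of dimension at least $4$; dimension $3$ suffices over a finitely generated field, and dimension $2$ over an uncountable one. For curves the Zariski topology carries no information beyond cardinality.
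\item \emph{Topology of absolute values.} The space $\av(K)$ is the generic part of a Berkovich space over $\Z$ \cite{Ber90}. Lemanissier and Poineau \cite{LP} proved that Berkovich spaces over $\Z$ are locally path-connected, and Lemanissier and Stevenson \cite{LS} that the affine line is contractible. At a single prime the topology can be very flexible: Hrushovski, Loeser and Poonen \cite{HLP} identify the Berkovich projective line over $\C_p$ with the universal dendrite, for every $p$.
\end{enumerate}
Thus in transcendence degree one, neither the Zariski topology nor a single $p$-adic fibre can be expected to recover the field. We know of no earlier result recovering a field from the topology of its absolute values, in any transcendence degree.

The proof first recognises the Archimedean places topologically, and then splits into two cases. In transcendence degree at least two, winding numbers recover the one-dimensional subfields, and a rigidity argument for webs shows that the homeomorphism is locally algebraic. In transcendence degree one, the $p$-adic trees force the homeomorphism to preserve congruences, and a height argument gives the same conclusion. Hilbert's Irreducibility Theorem then turns this local statement into a global one.

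Unlike \cite{NV}, we reason classically throughout. The consequence for point-free spaces is drawn in Corollary~\ref{cor:morita}.

\section{Preliminaries}

All fields called $K$, $L$ or $M$ are finitely generated of characteristic zero. We write $n$ for the transcendence degree of $K$, and assume $n\geq1$ unless stated otherwise. ``Almost all'' means all but finitely many.

\subsection{Spaces of places}
For $f\in K$ put $D(f)=\{P\in\Pl(K): |f|_P<1\}$. By the Artin--Whaples approximation theorem, given finitely many distinct places, some $f\in K$ is as large or as small as we like at each of them. We can take $f$ transcendental, by replacing it with $f^mt$ for $t$ transcendental and $m$ large.

\begin{lemma}\label{lem:quotient}
The sets $D(f)$ generate the topology of $\Pl(K)$. This topology is Hausdorff, and the quotient map from the non-trivial absolute values is open.
\end{lemma}
\begin{proof}
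Give $\Pl(K)$ the topology generated by the $D(f)$. Distinct places are separated by some $D(f)$ and $D(1/f)$, and the projection is continuous. It remains to find a continuous local section through each non-trivial $a$.

Choose $t$ with $0<|t|_a<1$, taking $t=1/2$ if $a$ is Archimedean. On $D(t)$ the function $\log|f|_P/\log|t|_P$ is continuous, because it exceeds $r/s$ (with $s>0$) exactly on $D(f^s/t^r)$, and similarly for the opposite inequality. So the power of $|\cdot|_P$ that agrees with $a$ at $t$ depends continuously on $P$. It is an absolute value when its value at $2$ is at most $2$, and this holds near the place of $a$.
\end{proof}

Restriction to $\Q$ gives a partition
\[
\Pl(K)=\Pl_0\sqcup\Pl_\infty\sqcup\coprod_p\Pl_p .
\]
Here $\Pl_p=D(p)$ and $\Pl_\infty=D(1/2)$ are open. The closed set $\Pl_0$ consists of the places trivial on $\Q$, which we call \emph{central} and also write as real valuations $v$. The letter $\ell$ always denotes a prime or $\infty$, and places in $\Pl_\ell$ are normalised to extend $|\cdot|_\ell$. The corresponding pieces of $\av(K)$ are
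\[
\av_p\cong\Pl_p\times\R,\qquad \av_\infty\cong\Pl_\infty\times(0,1],
\]
and $\av_0$, which includes the trivial absolute value. We call the fibres of $\av_\ell\to\Pl_\ell$ \emph{rays}.

\subsection{Models}
A \emph{model} of $K$ is a smooth integral affine $\Q$-variety $U$ with function field $K$. For any $\Q$-variety $Z$, let $Z_p$ be the Berkovich analytification of $Z\otimes\Q_p$, and let $Z_\infty$ be $Z(\C)$ modulo complex conjugation. Then $\Pl_\ell$ is the dense subspace of $U_\ell$ lying over the generic point of $U$. We call its elements \emph{generic points}. A closed point $x$, with residue field $\kappa(x)$, gives a finite set $x_\ell$ of \emph{conjugates}.

We use the following standard facts; see \cite{Ber90,Ber93} for the $p$-adic ones.
\begin{enumerate}[label=(F\arabic*)]
\item The set $\Emb(K)$ of embeddings $K\to\C$ is the complement in $U(\C)$ of countably many hypersurfaces. It meets each non-empty connected open set in a dense path-connected set. In particular, any loop can be perturbed into $\Emb(K)$.
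\item $U_p$ is locally compact and metrisable, of dimension at most $n$. Each rigid point has a basis of neighbourhoods that are open polydiscs over its residue field.
\item Conjugates of closed points are dense in $Z_\ell$. Flat quasi-finite morphisms induce open maps on the spaces $Z_\ell$.
\item A dominant morphism of smooth integral $\Q$-varieties is injective on the rational $H^1$ of their complex points.
\end{enumerate}

Let $\Pl_0(U)$ be the set of central places $v$ that are non-negative on $\OO(U)$. Such a $v$ has a centre on $U$, whose closure $Z(v)$ is a proper subvariety. Every central place lies in some $\Pl_0(U)$, and every proper subvariety of $U$ has the form $Z(v)$. The \emph{tube} of a closed point $x\in U$ is
\[
T(x)=\{v\in\Pl_0(U): Z(v)=\{x\}\}.
\]

\subsection{Winding numbers}
Let $u\colon\Pl_\infty\to S^1$ be continuous, and let $W\subseteq\Pl_\infty$ be open, with preimage $\widetilde W\subseteq\Emb(K)$. Then $u$ has a continuous argument on $W$ if and only if it has degree zero on all loops in $\widetilde W$. Indeed, in that case there is a continuous argument $\vartheta$ on $\widetilde W$ by (F1). The function $(\vartheta(z)+\vartheta(\bar z))/2$ descends to $W$, and is an argument of $\pm u$ with a locally constant sign.

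The basic examples are as follows. For $f\in K$ transcendental and $\theta\in\C\setminus\R$ algebraic, put
\[
u_{f,\theta}=\frac{f-\theta}{f-\bar\theta}\bigg/\left|\frac{f-\theta}{f-\bar\theta}\right| .
\]
This is invariant under conjugation, so it is a continuous map $\Pl_\infty\to S^1$. Suppose that $f(y)$ is not real, where $y\in\Emb(K)$. Since $f$ is a submersion at $y$, every neighbourhood of $y$ contains a loop on which $u_{f,\theta}$ has degree one, for some $\theta$ as close to $f(y)$ as we wish.

\section{Preliminary lemmas for places}

We begin by describing how the other places accumulate at the central ones. The method, approximation along monomial arcs, is standard in the theory of hybrid spaces.

\begin{lemma}[Approximation Lemma]\label{lem:approx}
Let $v\in\Pl_0(U)$, let $N$ be a neighbourhood of $v$ in $\Pl(K)$, and let $x\in Z(v)$ be a closed point.
\begin{enumerate}
\item $N$ meets $T(x)$.
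\item For each $\ell$, the closure of $N\cap\Pl_\ell$ in $U_\ell$ contains $x_\ell$.
\item Suppose $0<|g|_v<1$. Every neighbourhood of a complex point over $x$ contains a loop in $\Emb(K)$, lying over $N$, along which $g$ has positive winding number.
\end{enumerate}
In particular, $\Pl_0$ lies in the closure of each $\Pl_\ell$.
\end{lemma}
\begin{proof}
We may assume $N=\bigcap_iD(f_i)$, where the $f_i$ are non-zero and include $g$. By Hironaka's theorem, choose a proper birational $\widetilde U\to U$, with $\widetilde U$ smooth, on which the divisors of the $f_i$ are supported in a simple normal crossings divisor. The closure of the centre of $v$ on $\widetilde U$ maps onto $Z(v)$, so it contains a closed point $\tilde x$ over $x$.

Choose regular parameters $z_1,\dots,z_n$ at $\tilde x$ such that each $f_i$ is a unit times $\prod_jz_j^{a_{ij}}$. We have $v(z_j)\geq0$ and $\sum_ja_{ij}v(z_j)>0$. Hence there are positive integers $e_j$ with $\sum_ja_{ij}e_j>0$ for all $i$. The monomial valuation with weights $e_j$ proves (i).

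A point of $x_\ell$ lifts to a point over $\tilde x$ with values in a finite extension $\HH$ of $\Q_\ell$. The $z_j$ are analytic coordinates on $\widetilde U(\HH)$ there. For small $\rho\in\HH^\times$, the point $z_j=\rho^{e_j}$ satisfies $|f_i|<1$ for all $i$. These conditions are open, and generic points are dense in $\widetilde U(\HH)$ by Baire's theorem. This proves (ii). For (iii), let $\rho$ run round a small circle in $\C$ and perturb the resulting loop.
\end{proof}

\begin{lemma}[Incidence Lemma]\label{lem:incidence}
Let $v\in\Pl_0(U)$. Closures below are taken in $\Pl(K)$.
\begin{enumerate}
\item A closed point $x\in U$ lies in $Z(v)$ if and only if $v\in\overline{T(x)}$.
\item Let $W\subseteq U_\ell$ be open. If $W$ meets $Z(v)_\ell$, then $v\in\overline{W\cap\Pl_\ell}$. If $W$ lies in a compact subset of $U_\ell\setminus Z(v)_\ell$, then $v\notin\overline{W\cap\Pl_\ell}$.
\end{enumerate}
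\end{lemma}
\begin{proof}
The assertions that $v$ lies in a closure follow from Lemma~\ref{lem:approx} and (F3). For the others, let $g_j$ generate the ideal of $Z(v)$. For each $\lambda\in\Q^\times$, the set $\bigcap_jD(\lambda g_j)$ is a neighbourhood of $v$. It misses $T(x)$ if $x\notin Z(v)$. It misses the given compact set if $|\lambda|_\ell$ is large.
\end{proof}

\begin{lemma}\label{lem:tubes}
Each tube $T(x)$ is connected and open in $\Pl_0$. The space $\Pl_0$ is discrete if and only if $n=1$.
\end{lemma}
\begin{proof}
Choose generators $g_j$ of the ideal of $x$ that include a monic rational polynomial in each affine coordinate of $U$. Then $T(x)=\Pl_0\cap\bigcap_jD(g_j)$, so it is open.

Let $z_j$ be regular parameters at $x$, and let $\partial_j$ be the dual derivations of $\OO_{U,x}$. Given $v\in T(x)$, put $s_0=\min_jv(z_j)$. For $s\in[s_0,\infty)$ define
\[
v_s(g)=\min_I\bigl(v(\partial^Ig)+s|I|\bigr)\qquad(g\in\OO_{U,x}).
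\]
This is the Gauss valuation of the Taylor series of $g$, and it defines a point of $T(x)$. It depends continuously on $s$, tends to $v$ as $s\to\infty$, and satisfies $v_{s_0}=s_0\ord_x$. So $T(x)$ is path-connected. It is a single point exactly when $n=1$.
\end{proof}

Call $B\subseteq\Pl_0$ \emph{bounded} if it lies in a finite union of sets $D(f)$ with $f\neq0$. Equivalently, $B$ misses $\Pl_0(U)$ for all sufficiently small models $U$. This notion is topological.

\begin{lemma}\label{lem:bounded}
A set $B\subseteq\Pl_0$ is bounded if and only if every sequence in $B$ has a cluster point in $\Pl_0$.
\end{lemma}
\begin{proof}
Enumerate $K^\times=\{f_1,f_2,\dots\}$. If $B$ is unbounded, choose $v_j\in B\setminus\bigcup_{i\leq j}D(f_i)$. This sequence has no cluster point, as the $D(f_i)$ cover $\Pl(K)$.

Conversely, let $(v_j)$ be a sequence in $\Pl_0\cap D(f)$, with $f\neq 0$, and fix a non-principal ultrafilter. The elements $g$ with $v_j(g)\geq0$ for most $j$ form a valuation ring containing $\Q$ but not $1/f$. It has finite rank, so it has a rank one coarsening $v\in\Pl_0$. If $v(g)>0$, then $v_j(g)>0$ for most $j$. Thus $v$ is a cluster point.
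\end{proof}

The next lemma lets closed points detect individual places, even though a closed point has many conjugates.

\begin{lemma}[Separation Lemma]\label{lem:separation}
Let $U$ be a model of $K$, let $g\in K$ be transcendental, and fix $\ell,\ell_1,\ell_2$. For $i=1,2$, let $W_i\subseteq U_{\ell_i}$ be an open set containing a generic point at which $|g|>1$. Then there are infinitely many closed points $x\in U$, at which $g$ is regular, such that $x_{\ell_i}$ meets $W_i$ for $i=1,2$, and $|g|>1/2$ on all of $x_\ell$.
\end{lemma}
\begin{proof}
Since $U$ may be shrunk, it suffices to find one such point. We may assume that there is an \'etale map $(g_1,\dots,g_n)\colon U\to\A^n$ with $g_1=g$.

By (F3), the image of $W_i\cap\{|g|>1\}$ contains a conjugate of a point $(\theta_{i1},\dots,\theta_{in})$ with coordinates in a number field. By weak approximation in that field, we can adjust $\theta_{i1}$ so that, in addition, all its $\ell$-adic conjugates have absolute value greater than $1/2$.

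Let $R_j$ be the product of the minimal polynomials of $\theta_{1j}$ and $\theta_{2j}$. There is $\delta>0$ with $|R_1|\geq\delta$ on the $\ell$-adic disc $|T|\leq1/2$. The morphism $t=(R_j(g_j))_j\colon U\to\A^n$ is flat and quasi-finite, so each $t(W_i)$ is a neighbourhood of the origin.

We now use Hilbert's Irreducibility Theorem in the form that Hilbert subsets of $\Q^n$ are dense in any finite product of the $\Q_\ell^n$ (see \cite[\S3.5]{Serre}). It gives $c\in\Q^n$, as close to $0$ as we like at $\ell,\ell_1,\ell_2$, such that $t^{-1}(c)$ is a single closed point $x$. This point has a conjugate in each $W_i$. On $x_\ell$ we have $|R_1(g)|=|c_1|_\ell<\delta$, and hence $|g|>1/2$.
\end{proof}

\begin{lemma}[Extension Lemma]\label{lem:extension}
Let $Y,Y'$ be compact metrisable spaces, with dense subsets $G,G'$ whose complements are countable. Suppose that each point of $Y\setminus G$ has a basis of neighbourhoods meeting $G$ in connected sets, and likewise for $Y'$. Then every homeomorphism $h\colon G\to G'$ extends to a homeomorphism $Y\to Y'$.
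\end{lemma}
\begin{proof}
For $a\in Y\setminus G$, the set of cluster values of $h$ at $a$ is a decreasing intersection of continua, and so is a continuum. It misses $G'$, because $h^{-1}$ is continuous. It is therefore countable, and so is a single point. Hence $h$ extends continuously. The same applies to $h^{-1}$, and the two extensions are mutually inverse by density.
\end{proof}

\section{Archimedean vs.\ Non-Archimedean Absolute Values}

Call an open subset $W$ of a topological space \emph{wild} if every non-empty open subset of $W$ contains a loop that is not null-homotopic in $W$.

\begin{proposition}\label{prop:wild}
The largest wild open subset of $\Pl(K)$ is $\Pl_\infty$, and its boundary is $\Pl_0$. Likewise, the largest wild open subset of $\av(K)$ is $\av_\infty$, and its boundary is $\av_0$. For a number field, neither space has a non-empty wild open subset.
\end{proposition}
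\begin{proof}
The maps $u_{f,\theta}$ show that $\Pl_\infty$ and $\av_\infty$ are wild. The boundaries are as stated by Lemmas~\ref{lem:quotient} and~\ref{lem:approx}, since the trivial absolute value is a limit point of every ray.

For the same reason, an open set not contained in $\Pl_\infty$ meets some $\Pl_p$. By (F2) and (F3), it then contains $\Delta\cap\Pl_p$ for some open unit polydisc $\Delta$. Consider Berkovich's homotopy \cite[\S6.1]{Ber90}, which moves $a\in\Delta$ to the seminorm
\[
g\longmapsto\max_I\left|\tfrac{1}{I!}\partial^Ig\right|_a\rho^{|I|}\qquad(0\leq\rho<1).
\]
It only increases seminorms, so it preserves generic points. For $\rho$ close enough to $1$, it sends a given compact set to a single point. So every loop in $\Delta\cap\Pl_p$ contracts there, and the open set is not wild. The same argument, after multiplying by an interval, applies to $\av(K)$.

For a number field, $\Pl$ is discrete, and every non-empty open subset of $\av$ contains an open set homeomorphic to an interval.
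\end{proof}

Thus, in the Main Theorem, $L$ is not a number field either. To reduce part (ii) to part (i), we must show that the rays are topologically distinguished. For $p$-adic rays we use the following.

\begin{lemma}\label{lem:cell}
Let $Y$ be a locally compact separable metrisable space of dimension at most $n$. If $\Sigma\subseteq Y\times\R$ is homeomorphic to $\R^{n+1}$ and $(b,s)\in\Sigma$, then $\Sigma$ contains $\{b\}\times I$ for some open interval $I\ni s$.
\end{lemma}
\begin{proof}
Take a closed $(n+1)$-ball $B\subseteq\Sigma$ with $(b,s)$ in its interior. Take an open neighbourhood $V\times I$ of $(b,s)$ that misses the boundary sphere. Suppose $(b,s')\notin B$ for some $s'\in I$. After shrinking $V$, there is an open interval $I'\subseteq I$ such that $V\times I'$ misses $B$.

Put $B_0=B\cap(V\times I)$. It is closed in $V\times I$, and is a non-empty open subset of $\R^{n+1}$. Since $V\times I$ has dimension at most $n+1$, compactly supported integral cohomology gives an exact sequence
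\[
H_c^{n+1}\bigl((V\times I)\setminus B_0\bigr)\to H^{n+1}_c(V\times I)\to H^{n+1}_c(B_0)\to0 .
\]
The first map is surjective, because the isomorphism $H_c^{n+1}(V\times I')\to H_c^{n+1}(V\times I)$ factors through it. This contradicts $H_c^{n+1}(B_0)\neq0$.
\end{proof}

\begin{proposition}\label{prop:descent}
Every homeomorphism $H\colon\av(K)\to\av(L)$ preserves the trivial absolute value and induces a homeomorphism $\Pl(K)\to\Pl(L)$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:wild}, $H$ preserves $\av_\infty$, $\av_0$ and $\coprod_p\av_p$. We show that it preserves equivalence on each piece. The same then holds for $H^{-1}$, and the result follows.

\textbf{Case 1,} Archimedean. We claim that $a,b\in\av_\infty$ are equivalent if and only if the following holds: for each neighbourhood $W_b$ of $b$, there is a neighbourhood of $a$ in which every loop is freely homotopic, within $\av_\infty$, to a loop in $W_b$.

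If they are equivalent, slide the loops along the rays. If not, choose a transcendental $f$ with $|f|_a>1>|f|_b$. Every neighbourhood of $a$ contains a loop on which some $u_{f,\theta}$, with $|\theta|>1$, has degree one. But $u_{f,\theta}$ has a continuous argument on $W_b=\av_\infty\cap\{|f|<1\}$. This proves the claim, and so $H$ induces a homeomorphism of the spaces $\Pl_\infty$.

\textbf{Case 2,} central. For $a\in\av_0$, the images of the sets $W\cap\av_\infty$, with $W$ a neighbourhood of $a$, generate a filter on $\Pl_\infty$. By Case 1, $H$ respects these filters. If $a$ is trivial, the filter is $\{\Pl_\infty\}$. Otherwise, by Lemma~\ref{lem:quotient}, it is the trace of the neighbourhood filter of the place of $a$. That trace is a proper filter by Lemma~\ref{lem:approx}, and differs from $\{\Pl_\infty\}$. It determines the place, since $\Pl(K)$ is Hausdorff.

\textbf{Case 3,} $p$-adic. Any non-empty open subset of $U_p$ contains an open polydisc, with coordinates $z_j$, which we may rescale to have radii greater than $1$. Let $\zeta$ be the Gauss point of the unit polydisc. For each of the three M\"obius transformations $m(z)=z,\ z-1,\ z/(z-1)$, consider the monomial norms in the coordinates $m(z_j)$ with radii near $1$. They form an open $n$-cell $\Sigma_m$ through $\zeta$, and are generic points by Abhyankar's inequality. In the Berkovich line, the three paths joining $0$, $1$ and $\infty$ in pairs have only the Gauss point in common. Therefore $\bigcap_m\Sigma_m=\{\zeta\}$.

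So the ray over $\zeta$ is the intersection of three open $(n+1)$-cells. Their images under $H$ lie in a single $\av_{p'}(L)$. By (F2) and symmetry, $K$ and $L$ have the same transcendence degree. By Lemma~\ref{lem:cell}, the image of the ray over $\zeta$ contains a segment of a ray around each of its points. This image is homeomorphic to $\R$, so those segments are open in it, and it lies in a single ray.

Finally, the places in $\Pl_p(K)$ whose ray is sent into a single ray form a closed set, because $\Pl(L)$ is Hausdorff. This set contains the dense set of points $\zeta$, so it is everything.
\end{proof}

\section{The Reconstruction Theorem for Places}

\begin{theorem}[Reconstruction Theorem]\label{thm:places}
Let $K,L$ be finitely generated fields of characteristic zero and positive transcendence degree. Every homeomorphism $h\colon\Pl(K)\to\Pl(L)$ is induced by a unique isomorphism $L\to K$.
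\end{theorem}

Together with Propositions~\ref{prop:wild} and~\ref{prop:descent}, this gives the Main Theorem. Fix $h$ for the rest of the section. By Proposition~\ref{prop:wild} it preserves $\Pl_\infty$ and $\Pl_0$, and by Lemma~\ref{lem:bounded} it preserves boundedness. By Lemma~\ref{lem:tubes}, either both fields have transcendence degree one or neither does. In each case we first prove the following local statement.

\begin{definition}\label{def:localg}
We call $h$ \emph{locally algebraic} if there exist
\begin{itemize}
\item transcendence bases $t_1,\dots,t_n$ of $K$ and $g_1,\dots,g_n$ of $L$,
\item irreducible polynomials $\Phi_j\in\Q[T,T']$, and
\item a continuous lift $\tilde h\colon W\to\Emb(L)$ of $h$, on a non-empty open set $W\subseteq\Emb(K)$,
\end{itemize}
such that $\Phi_j\bigl(t_j(z),g_j(\tilde hz)\bigr)=0$ for all $z\in W$ and all $j$.
\end{definition}

\subsection{First Case: Transcendence Degree at Least Two}

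Let $u\colon\Pl_\infty\to S^1$ be continuous. Say that $u$ is \emph{trivial at} $v\in\Pl_0$ if it has a continuous argument on $N\cap\Pl_\infty$ for some neighbourhood $N$ of $v$. Let $O(u)$ be the open set of such $v$. This is a purely topological notion.

Say that $u$ is \emph{regular at} $z\in U(\C)$ if it has a continuous argument on $B\cap\Emb(K)$ for some neighbourhood $B$ of $z$. The regular points form an open set containing $\Emb(K)$. By (F1), the local arguments define a class $\alpha_u$ in the integral $H^1$ of that open set, and $\alpha_u$ computes the degree of $u$ on loops in $\Emb(K)$. Say that $u$ is \emph{tame on $U$} if it is regular on all of $U(\C)$, and \emph{tame} if it is tame on some model.

\begin{lemma}\label{lem:tame}\hfill
\begin{enumerate}
\item If $u$ is tame on $U$, then $T(x)\subseteq O(u)$ for every closed point $x\in U$.
\item If $u$ is tame on $U$ and trivial at $v\in\Pl_0(U)$, then $\alpha_u$ restricts to zero in $H^1(Z(v)^{\sm}(\C),\Q)$.
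\item $u$ is tame if and only if the interior of $\Pl_0\setminus O(u)$ in $\Pl_0$ is bounded.
\end{enumerate}
In particular, $h$ preserves tameness.
\end{lemma}
\begin{proof}
(i) Let $t_j$ be affine coordinates on $U$, and let $R_j$ be the minimal polynomial of $t_j(x)$. For a large integer $\lambda$, the set $\bigcap_jD(\lambda R_j(t_j))$ is a neighbourhood of $T(x)$. The embeddings above it lie in a disjoint union of small balls in $U(\C)$, and $\alpha_u$ vanishes on each ball.

(ii) Suppose $u$ has a continuous argument on $\Pl_\infty\cap\bigcap_iD(f_i)$, where $v(f_i)>0$. Take $\widetilde U$ as in Lemma~\ref{lem:approx}, and let $\widetilde Z$ be the closure of the centre of $v$ on it. On a small open neighbourhood $V$ of that centre, each $f_i$ is a unit times $\prod_{j\leq r}z_j^{a_{ij}}$, where $(z_1,\dots,z_r)\colon V\to\A^r$ is smooth and vanishes on $\widetilde Z$. We may assume that $\widetilde Z\cap V$ is smooth and maps into $Z(v)^{\sm}$. Choose positive integers $e_j$ with $\sum_ja_{ij}e_j>0$ for all $i$.

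Any loop in $(\widetilde Z\cap V)(\C)$ can be displaced into the fibre $z_j=\rho^{e_j}$, for small $\rho>0$, while staying in a fixed compact set. There all $|f_i|<1$, so $\alpha_u$ vanishes on the loop. Now apply (F4).

(iii) If $u$ is tame on $U$, then (i) and Lemma~\ref{lem:incidence}(i) show that $\Pl_0(U)$ lies in the closure of $O(u)$. So the interior in question misses $\Pl_0(U)$.

Conversely, suppose $u$ is not tame, and let $U$ be any model. The non-regular points form a non-empty closed subset of $U(\C)$, contained in countably many hypersurfaces. By Baire's theorem, there are a non-zero $g\in\OO(U)$ and a ball $B$ such that $B$ contains non-regular points, all of which are zeros of $g$.

The class $\alpha_u$ is non-zero on $B\setminus\{g=0\}$, since otherwise $u$ would be regular on $B$. So it is non-zero on the meridian at some smooth point $z$ of the reduced hypersurface. We can take $z$ algebraic, lying over a closed point $x$. Near $z$, the class $\alpha_u$ is a non-zero multiple of the winding number of $g$. By Lemma~\ref{lem:approx}(iii), $T(x)$ misses $O(u)$. Since $T(x)$ is open, the interior of $\Pl_0\setminus O(u)$ meets $\Pl_0(U)$. As $U$ was arbitrary, that interior is unbounded.
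\end{proof}

Now fix a model $U$ of $K$, obtained from a model with transcendental coordinates $t_j$ by inverting all the $t_j^2+1$. The maps $u_j=u_{t_j,i}$ are tame on $U$. On any subvariety of positive dimension some $t_j$ is non-constant. So Lemma~\ref{lem:tame} and (F4) give
\begin{equation}\label{eq:tubes}
\Pl_0(U)\cap\bigcap_jO(u_j)=\coprod_{x\in U\text{ closed}}T(x).
\end{equation}
Fix a model $U'$ of $L$, and maps $u_j'$, in the same way.

\begin{lemma}\label{lem:divisors}
The fields $K$ and $L$ have the same transcendence degree. There is a bijection $E\mapsto\sigma E$, from almost all prime divisors of $U$ to almost all prime divisors of $U'$, such that
\[
Z(h(\ord_E))=\sigma E\qquad\text{and}\qquad Z(h^{-1}(\ord_{\sigma E}))=E .
\]
\end{lemma}
\begin{proof}
Choose a model $U_1\subseteq U$ on which all the $u_j'\circ h$ are tame, small enough that $h(\Pl_0(U_1))\subseteq\Pl_0(U')$. Let $x\in U_1$ be closed. By Lemma~\ref{lem:tame}(i) and \eqref{eq:tubes}, the set $h(T(x))$ lies in the union of the tubes of $U'$. By Lemma~\ref{lem:tubes} it lies in a single tube.

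Apply the same reasoning to $h^{-1}$, and shrink again. We find that the relation $h(T(x))=T(x')$ defines a bijection $S\to S'$, where $S$ and $S'$ contain all the closed points of dense open subsets $V\subseteq U$ and $V'\subseteq U'$.

Consider the places $v\in\Pl_0(V)$ with $h(v)\in\Pl_0(V')$; only a bounded set of central places is excluded. Write $Z(v)$ and $Z(h(v))$ for the closures of the centres in $U$ and $U'$. By Lemma~\ref{lem:incidence}(i), our bijection takes $Z(v)\cap S$ onto $Z(h(v))\cap S'$. These sets are Zariski dense in $Z(v)$ and $Z(h(v))$. So $Z(v)\mapsto Z(h(v))$ is a well-defined isomorphism between two posets of proper subvarieties. Each poset contains all the proper subvarieties that meet a suitable dense open set, say $V_1$ and $V_1'$ respectively. Comparing maximal chains gives $\dim U=\dim U'$.

A bounded set contains $\ord_E$ for only finitely many prime divisors $E$. So for almost all $E$, the subvariety $Z(h(\ord_E))$ is maximal in the second poset and meets $V_1'$. It is therefore a prime divisor. The rest follows by symmetry.
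\end{proof}

A \emph{pencil} in $K$ is a relatively algebraically closed subfield $F$ of transcendence degree one. Write $X_F$ for its smooth projective curve, and $\EE_F$ for the set of prime divisors of $U$ that do not dominate $X_F$. If $f\in F$ is transcendental, then up to a finite set $\EE_F$ consists of the prime divisors on which $f$ takes an algebraic value.

The set $\EE_F$ is infinite. For distinct pencils $F_1,F_2$, the set $\EE_{F_1}\cap\EE_{F_2}$ is finite, because $df_1\wedge df_2$ vanishes along almost all its members, for transcendental $f_i\in F_i$.

Reconstruction through one-dimensional subfields is a strategy of Bogomolov and Tschinkel \cite{BT}. The next proof is a logarithmic version of the classical argument of Castelnuovo and de Franchis.

\begin{lemma}\label{lem:pencils}
There is a bijection $F\mapsto F'$ between the pencils of $K$ and those of $L$, such that $\sigma(\EE_F)=\EE_{F'}$ up to finite sets.
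\end{lemma}
\begin{proof}
Let $k'$ be the algebraic closure of $\Q$ in $L$, and take $r>2[k':\Q]$. Choose a transcendental $f\in F$, and consider the tame maps $u_{f,ji}$ for $j=1,\dots,r$. By (F4), no non-trivial monomial in them has a continuous argument on $\Pl_\infty$. For almost all $E\in\EE_F$, they are all trivial at $\ord_E$. To see this, let $R$ be the minimal polynomial of $f|_E$, and use the neighbourhood $D(\lambda R(f))$ with $\lambda$ large.

Transport these maps by $h$. By Lemma~\ref{lem:tame}, we obtain $r$ independent classes in $H^1(V'(\C),\Q)$, for some model $V'\subseteq U'$. They restrict to zero on $(\sigma E\cap V')^{\sm}(\C)$ for all $E$ in a cofinite subset $\EE\subseteq\EE_F$.

We use the following from Deligne's theory \cite{Del}. The $H^1$ of a smooth variety carries a functorial mixed Hodge structure, with Hodge types among $(1,0)$, $(0,1)$ and $(1,1)$. Its subspace $F^1$ is identified with the $1$-forms having logarithmic poles on a normal crossings compactification.

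The common kernel of our restriction maps is thus a mixed Hodge substructure of dimension at least $r$, so its $F^1$ has dimension at least $r/2$. Hence the logarithmic forms on $V'$ that pull back to zero on $(\sigma E\cap V')^{\sm}$ for every $E\in\EE$ make up a space of dimension greater than $[k':\Q]$. These conditions are defined over $\Q$. So we can choose two such forms $\omega_1,\omega_2$, defined over $\Q$ and linearly independent over $k'$.

The form $\omega_1\wedge\omega_2$ vanishes along infinitely many divisors, so it is zero. Thus $\omega_1=g\omega_2$ with $g\in L\setminus k'$. Logarithmic forms are closed, so $dg\wedge\omega_2=0$, and $dg$ is a multiple of $\omega_2$ by an element of $L$. Hence $g$ takes an algebraic value on almost all of the $\sigma E$. If $F'$ is the pencil containing $g$, then $\sigma(\EE_F)\subseteq\EE_{F'}$ up to a finite set.

By symmetry, $\sigma^{-1}(\EE_{F'})\subseteq\EE_{F''}$ up to a finite set, for some pencil $F''$. Then $\EE_F\cap\EE_{F''}$ is infinite, so $F''=F$.
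\end{proof}

\begin{lemma}\label{lem:curves}
For each pencil $F$ there is a homeomorphism $\phi_F\colon(X_F)_\infty\to(X_{F'})_\infty$, taking generic points onto generic points, such that $h(P)|_{F'}=\phi_F(P|_F)$ for all $P\in\Pl_\infty(K)$.
\end{lemma}
\begin{proof}
On a dense open subset of $U$, the map $\pi$ to $X_F$ is smooth with geometrically connected fibres. So, up to finite sets, $\EE_F$ is identified with the set of closed points $c$ of $X_F$. The open map $\pi$, together with Baire's theorem on its fibres, also shows that $\Pl_\infty(K)\to\Pl_\infty(F)$ is an open surjection.

For each $E\in\EE_F$ choose any central place $v_E$ with $Z(v_E)=E$. To $P\in\Pl_\infty(K)$ attach the filter on $\EE_F$ generated by the cofinite sets and the sets
\[
\{E: v_E\in\overline W\},\qquad W\text{ a neighbourhood of }P\text{ in }\Pl_\infty(K).
\]
By Lemma~\ref{lem:incidence}(ii), this filter is equally generated by the cofinite sets and the sets
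\[
\{c: c_\infty\cap V\neq\emptyset\},\qquad V\text{ a neighbourhood of }P|_F\text{ in }(X_F)_\infty .
\]
So it depends only on $P|_F$, and not on the choice of the $v_E$.

It also determines $P|_F$. Given $Q\neq Q'$ in $\Pl_\infty(F)$, choose a transcendental $g\in F$ with $|g|_Q>1$ and $|g|_{Q'}<1/2$. By Lemma~\ref{lem:separation}, every neighbourhood of $Q$ meets $c_\infty$ for infinitely many $c$ such that $c_\infty$ misses the neighbourhood $\{|g|<1/2\}$ of $Q'$.

Use the places $\ord_E$ for $K$, and the places $h(\ord_E)$ for $L$. By Lemmas~\ref{lem:divisors} and~\ref{lem:pencils}, $\sigma$ carries the filter of $P$ to the filter of $h(P)$. Therefore $h$ descends to a homeomorphism $\Pl_\infty(F)\to\Pl_\infty(F')$. Extend it by Lemma~\ref{lem:extension}.
\end{proof}

It remains to see that a homeomorphism preserving all these foliations is algebraic. Topological rigidity of complex webs goes back to Nakai \cite{Nak}. We give a direct proof in our situation, using the averaging device of Bochner and Montgomery \cite{BM}.

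\begin{proposition}\label{prop:high}
If $n\geq2$, then $h$ is locally algebraic.
\end{proposition}
\begin{proof}
Fix a transcendence basis $t_1,\dots,t_n$ of $K$. Let $f$ range over the finitely many elements $t_j$ (for all $j$) and $t_1+t_j$, $t_1t_j$ (for $j\geq2$). For each $f$, let $F$ be its pencil, and choose a transcendental $f'\in F'$. Choose $y\in\Emb(K)$ at which every $f$ is non-real, and $y'\in\Emb(L)$ above the image of $y$ under $h$.

The real points form the boundary of the surface $(X_F)_\infty$, so $y'|_{F'}$ is non-real too. Thus $h$ lifts near $y$ to a local homeomorphism $\tilde h$ with $\tilde hy=y'$, and $\phi_F$ lifts compatibly. The functions $f$ and $f'$ are local coordinates at generic points of their curves. We therefore obtain germs of homeomorphisms $\phi_f$ of $\C$ with
\[
f'\circ\tilde h=\phi_f\circ f ,
\]
and these germs take algebraic numbers to algebraic numbers.

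\emph{Step 1: functional equations.} Put $s=t_1$ and $t=t_j$, where $j\geq2$, and let $s_0=s(y)$ and $t_0=t(y)$. The elements $s',t'$ lie in distinct pencils, so they are algebraically independent.

The element $(s+t)'$ is algebraic over $\Q(s',t')$. Otherwise these three functions would form a submersion at $y'$. Their values at nearby generic points would then be dense in an open subset of $\C^3$, whereas they lie on the graph of a continuous function of two variables.

So there is a holomorphic algebraic germ $A_0$ with
\[
\phi_{s+t}(\xi+\tau)=A_0\bigl(\phi_s(\xi),\phi_t(\tau)\bigr).
\]
This holds on a dense set of $(\xi,\tau)$ near $(s_0,t_0)$, and hence for all of them by continuity. The germ $A_0(\phi_s(s_0),\cdot)$ is injective and holomorphic, so we may compose with its inverse. Treating $st$ in the same way, we obtain holomorphic algebraic germs $A,B$ such that, for small $\varepsilon\in\C$ and $\tau$ near $t_0$,
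\begin{align}
\phi_t(\tau+\varepsilon)&=A\bigl(\phi_s(s_0+\varepsilon),\phi_t(\tau)\bigr),\label{eq:add}\\
\phi_t(\tau+\varepsilon\tau)&=B\bigl(\phi_s(s_0+\varepsilon s_0),\phi_t(\tau)\bigr).\label{eq:mult}
\end{align}

\emph{Step 2: smoothness.} Let $\chi\geq0$ be a smooth function on $\C$ of integral $1$, with small support around $0$. Put
\[
\Psi(w)=\int\chi(\varepsilon)\,A\bigl(\phi_s(s_0+\varepsilon),w\bigr)\,d\varepsilon .
\]
This is holomorphic and close to the identity, so it is invertible near $\phi_t(t_0)$. By \eqref{eq:add}, $\Psi(\phi_t(\tau))=\int\chi(\varepsilon)\phi_t(\tau+\varepsilon)\,d\varepsilon$, which is smooth in $\tau$. Hence $\phi_t$ is smooth near $t_0$. Exchanging $s$ and $t$ shows that $\phi_s$ is smooth near $s_0$.

\emph{Step 3: algebraicity.} Write the differential of $\phi_s$ at $s_0$ as $\varepsilon\mapsto\lambda\varepsilon+\mu\bar\varepsilon$. Let $a(w)$ and $b(w)$ be the derivatives of $A$ and $B$ in the first variable at $(\phi_s(s_0),w)$. They are algebraic germs. Differentiate \eqref{eq:add} and \eqref{eq:mult} at $\varepsilon=0$, and put $w=\phi_t(\tau)$:
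\[
\partial\phi_t=\lambda a(w),\qquad \bar\partial\phi_t=\mu a(w),\qquad \tau\,\partial\phi_t=\lambda s_0b(w),\qquad \bar\tau\,\bar\partial\phi_t=\mu\bar s_0b(w).
\]
As $\phi_t$ is injective, $a\not\equiv0$ and $(\lambda,\mu)\neq(0,0)$. If $\lambda\mu\neq0$, then $\tau/s_0$ is real wherever $a(w)\neq0$, which is absurd.

If $\mu=0$, then $\tau=s_0b(w)/a(w)$, so $\phi_t$ is holomorphic and algebraic. If $\lambda=0$, the same holds for $\overline{\phi_t}$. The alternative depends only on $\phi_s$, so it is the same for all $j\geq2$. Exchanging $s$ and $t$ shows that $\phi_s$ satisfies the same alternative.

Replacing $\tilde h$ by its conjugate if necessary, we may assume that every $\phi_{t_j}$ is holomorphic and algebraic. Its graph contains a dense set of algebraic points, so it satisfies an irreducible equation $\Phi_j=0$ over $\Q$. Evaluating at $y$ shows that the $g_j=t_j'$ are algebraically independent. They form a transcendence basis of $L$ by Lemma~\ref{lem:divisors}.
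\end{proof}

\subsection{Second Case: Transcendence Degree One}

Let $X,X'$ be the smooth projective curves with function fields $K,L$, and let $k,k'$ be their fields of constants. The central places are the closed points, so $h$ gives a bijection $\sigma$ from the closed points of $X$ to those of $X'$.

The connected components of $\coprod_pX_p$ are the Berkovich curves $X_{\mathfrak p}$, for $\mathfrak p$ a finite place of $k$. Their non-generic points are the countably many conjugates of closed points. Each of these has a basis of open discs, and an open disc stays connected when rigid points are removed. It follows that the generic parts of the $X_{\mathfrak p}$ are the components of $\coprod_p\Pl_p(K)$. By Lemma~\ref{lem:extension}, $h$ extends to homeomorphisms, still written $h$,
\[
X_\infty\to X'_\infty,\qquad X_{\mathfrak p}\to X'_{\mathfrak p'},
\]
where $\mathfrak p\mapsto\mathfrak p'$ is a bijection between the finite places of $k$ and of $k'$.

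These maps take the conjugates of $x$ onto the conjugates of $\sigma x$. Indeed, let $a$ be a conjugate of $x$, and let $g\in L$ vanish at $\sigma x$. Lemma~\ref{lem:approx}(ii), applied to $N=h^{-1}(D(\lambda g))$, gives $|\lambda g(ha)|\leq1$ for every $\lambda\in\Q^\times$. So $g(ha)=0$ for all such $g$.

For a rigid point $a\in X_{\mathfrak p}$, write $\HH(a)$ for its residue field and put $d(a)=[\HH(a):k_{\mathfrak p}]$.

\begin{lemma}\label{lem:degrees}
For every closed point $x$ we have $[\kappa(\sigma x):k']=[\kappa(x):k]$. For every non-generic $a\in X_{\mathfrak p}$ we have $d(ha)=d(a)$.
\end{lemma}
\begin{proof}
Some prime of $k$ splits completely in $\kappa(x)$. So $[\kappa(x):k]$ is the largest number of conjugates of $x$ in a single $X_{\mathfrak p}$, and this is preserved by $h$.

Next, choose a neighbourhood $\Delta'$ of $ha$ that is a disc over $\HH(ha)$. Its rigid points all have $d\geq d(ha)$. The open set $h^{-1}(\Delta')$ contains infinitely many rigid points with residue field $\HH(a)$. Choose $m$ of them.

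By Riemann--Roch, some power of a fixed ample line bundle on $X$ has degree at most $m\,d(a)+O(1)$ over $k$, and has a non-zero section over $k_{\mathfrak p}$ vanishing at these $m$ points. By continuity of roots, a nearby section defined over $k$ has at least $m$ distinct zeros in $h^{-1}(\Delta')$. Summing over the closed points $x$ at which that section vanishes, we get
\[
m\,d(ha)\leq\sum_x[\kappa(\sigma x):k']=\sum_x[\kappa(x):k]\leq m\,d(a)+O(1).
\]
Letting $m\to\infty$ gives $d(ha)\leq d(a)$. Equality follows by symmetry.
\end{proof}

Normalise $\ord_p$ by $\ord_p(p)=1$, and write $\ord_p^+=\max(0,\ord_p)$.

\begin{lemma}[Congruence Lemma]\label{lem:congruence}
For almost all primes $p$ we have $h(X_p)=X'_p$. Moreover, let $f\in K$ and $g\in L$ be non-constant, and suppose that $\sigma$ takes the zeros of $f$ to zeros of $g$. Then for almost all $p$, and all $b\in X_p$,
\begin{equation}\label{eq:contact}
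\ord_p^+f(b)\leq[K:\Q(f)]\cdot\left\lceil\ord_p^+g(hb)\right\rceil .
\end{equation}
\end{lemma}
\begin{proof}
Fix a closed point $x$, and uniformisers $t$ at $x$ and $t'$ at $\sigma x$. Spread $X$ out to a smooth proper curve over some $\Z[1/N]$. For almost all $\mathfrak p$, the conjugates $a\in X_{\mathfrak p}$ of $x$ have distinct reductions, and each $\HH(a)$ is unramified over $\Q_p$. The residue class $\Delta_a$ of $a$ is then the open unit disc over $\HH(a)$, with coordinate $t$. Its boundary is a single generic point $\zeta$. The same holds for $\sigma x$.

Choose $g_1,g_2\in L$ with $\sigma x$ as their only common zero. The preimage of $D(g_1)\cap D(g_2)$ under $h$ contains a finite intersection of sets $D(f_i)$, with each $f_i$ vanishing at $x$. For almost all $\mathfrak p$, we have $|f_i|<1$ on each $\Delta_a$. Also, for almost all $\mathfrak p'$, the locus $|g_1|,|g_2|<1$ is the union of the residue discs of the conjugates of $\sigma x$.

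So $h$ takes the generic points of $\Delta_a$ into that union. It takes the other points into the closure of the union, and hence into the union itself, as the boundary points are generic. By connectedness and symmetry, $h(\Delta_a)=\Delta_{ha}$ for almost all $\mathfrak p$.

The $\HH(a)$-rational points of $\Delta_a$ form the closure of the set of non-generic $b\in\Delta_a$ with $d(b)=d(a)$. By Lemma~\ref{lem:degrees}, $h$ takes them onto the $\HH(ha)$-rational points of $\Delta_{ha}$.

Now $\Delta_a\cup\{\zeta\}$ is uniquely arcwise connected. The arc from $a$ to $\zeta$ consists of the points $\eta_s$, for $s\in[0,\infty]$, given by the discs $\ord_pt\geq s$. The path from a point $b$ first meets this arc at $\eta_{\ord_pt(b)}$. For the rational points other than $a$, the meeting points are exactly $\eta_1,\eta_2,\dots$. So $h$ takes $\eta_j$ to the corresponding point $\eta'_j$, for each integer $j\geq1$.

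The number of components of $\Delta_a\setminus\{\eta_1\}$ that contain rational points is the cardinality of the residue field of $\HH(a)$. Hence $\mathfrak p$ and $\mathfrak p'$ have the same residue characteristic for almost all $\mathfrak p$, which proves the first assertion. We also obtain
\[
\lceil\ord_pt(b)\rceil=\lceil\ord_pt'(hb)\rceil\qquad(b\in\Delta_a).
\]

Apply this to each zero $x$ of $f$. For almost all $p$, the locus $|f|<1$ is the union of the residue discs of these zeros. On each such disc $|f|=|t|^e$ with $e\leq[K:\Q(f)]$, and on its image $|g|\leq|t'|$. This gives \eqref{eq:contact}.
\end{proof}

The next argument is modelled on Nevanlinna's five-value theorem. It is also close in spirit to the theorem of Hall and Ruzsa \cite{Hall,Ruzsa} that congruence-preserving sequences of slow growth are polynomials. Here the growth bound is not assumed, but comes from applying \eqref{eq:contact} to $h^{-1}$.

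\begin{proposition}\label{prop:low}
If $n=1$, then $h$ is locally algebraic.
\end{proposition}
\begin{proof}
\emph{Step 1: an auxiliary polynomial.} Choose a non-constant $f\in K$. Choose a non-constant $g\in L$ that is regular at $\sigma x$ for every pole $x$ of $f$. Choose a non-zero $R_0\in\Q[T]$ such that $R_0(f)$ vanishes at $\sigma^{-1}x'$ for every pole $x'$ of $g$. Let $B$ be a closed disc in the open upper half-plane containing no root of $R_0$.

Put $\delta=2[K:\Q(f)][k':\Q]$. By Lemma~\ref{lem:degrees}, whenever $f(x)\in\Q(i)$, both $\kappa(x)$ and $\kappa(\sigma x)$ have degree at most $\delta$ over $\Q$. Below, $C_1,C_2,\dots$ are positive constants depending only on the data chosen so far.

Let $m$ be a large integer, and let $c_1,\dots,c_m$ be distinct integers that are not roots of $R_0$. By Lemma~\ref{lem:degrees}, there is a monic $R_j\in\Q[T']$ of degree at most $\delta$ that vanishes at $g(\sigma x)$ for all $x\in f^{-1}(c_j)$. Put $r=\lceil\sqrt{m\delta}\rceil$. Since $(r+1)^2>m\delta$, there is a non-zero $\Phi\in\Z[T,T']$, of degree at most $r$ in each variable, such that $R_j$ divides $\Phi(c_j,T')$ for every $j$.

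Choose a non-empty finite set $S$ of primes such that, for $p\notin S$:
\begin{itemize}
\item $h(X_p)=X'_p$, the $c_j$ are distinct modulo $p$, and the $R_j$ are $p$-integral;
\item \eqref{eq:contact} holds for the pairs $(f-c_j,R_j(g))$;
\item its analogue for $h^{-1}$ holds for the pair $(1/g,R_0(f))$.
\end{itemize}
At a point of degree at most $\delta$, the ceiling in \eqref{eq:contact} costs at most a factor $\delta$.

Let $N=\prod_{p\in S}p$. We consider the \emph{test values}
\[
c=\gamma/N^e\in B,\qquad\gamma\in1+N\Z[i],
\]
with $e$ large. Put $\Lambda=e\log N$. Let $x$ be any closed point at which $f$ takes the value $c$, up to conjugacy, and put $\beta=g(\sigma x)$. We claim that, for all large $e$,
\[
\theta:=\Phi(c,\beta)\,\Phi(\bar c,\beta)\in\Q(\beta)
\]
is zero. Suppose it is not. In what follows, $O(1)$ terms may depend on $m$, $\Phi$ and $S$, but not on $e$, $\gamma$ or $x$.

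Write $\hgt$ for the absolute logarithmic height. For a non-zero algebraic number $\xi$, let $\nu_p(\xi)$ be the largest value of $\ord_p^+$ on its $p$-adic conjugates, and put $\nu(\xi)=\sum_{p\notin S}\nu_p(\xi)\log p$. Then $\nu(\xi)\leq[\Q(\xi):\Q]\hgt(\xi)$.

\emph{Step 2: the upper bound.} Clearly $\hgt(c)\leq\Lambda+O(1)$. The complex conjugates of $\beta$ are values of $g$ on the image under $h$ of $f^{-1}(B)$. This image is compact and contains no pole of $g$, so they are bounded.

At primes in $S$, the conjugates of $x$ approach the poles of $f$ uniformly as $e\to\infty$. The map $h$ takes $\coprod_{p\in S}X_p$ onto $\coprod_{p\in S}X'_p$. So the conjugates of $\beta$ at these primes are also bounded, by the choice of $g$.

At $p\notin S$, the third condition on $S$ gives $\nu_p(1/\beta)\leq C_1\nu_p(R_0(c))$, if $\beta\neq0$. Summing over all places, we get $\hgt(\beta)\leq C_2\Lambda+O(1)$. Hence
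\begin{equation}\label{eq:upper}
\nu(\theta)\leq\delta\hgt(\theta)\leq2r\delta\bigl(\hgt(c)+\hgt(\beta)\bigr)+O(1)\leq C_3\sqrt m\,\Lambda+O(1).
\end{equation}

\emph{Step 3: the lower bound.} Let $p\notin S$, and suppose $\nu_p(c-c_j)>0$. Choose $b\in x_p$ with $\ord_p(f(b)-c_j)=\nu_p(c-c_j)$. By \eqref{eq:contact}, the point $hb$ gives a $p$-adic conjugate of $\beta$ with
\[
\ord_pR_j(\beta)\geq\nu_p(c-c_j)/C_4>0.
\]
This conjugate is $p$-integral, as are $c$ and $\bar c$. Moreover, $\Phi$ lies in the ideal $(T-c_j,R_j(T'))$ of $\Z_{(p)}[T,T']$. Taking $C_4\geq1$, we conclude that $\nu_p(\theta)\geq\nu_p(c-c_j)/C_4$.

For a given $p\notin S$, at most two indices $j$ have $\nu_p(c-c_j)>0$. The Gaussian integer $\gamma-c_jN^e$ is prime to $N$ and has norm $N^{2e}|c-c_j|^2$, so $\nu(c-c_j)\geq\Lambda-O(1)$. Therefore
\begin{equation}\label{eq:lower}
2C_4\,\nu(\theta)\geq\sum_{j=1}^m\nu(c-c_j)\geq m\Lambda-O(1).
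\end{equation}
Fix $m>(2C_3C_4)^2$. Then \eqref{eq:upper} and \eqref{eq:lower} are incompatible for large $e$, which proves the claim.

\emph{Step 4: conclusion.} The test values with $e$ large are dense in $B$. Choose a small disc in $f^{-1}(B)\subseteq X(\C)$ on which $h$ lifts to a continuous map $\tilde h$ into $X'(\C)$. This is possible because the real points are closed and nowhere dense in $X'_\infty$. By the claim and continuity,
\[
\Phi(f,g\circ\tilde h)\,\Phi(\bar f,g\circ\tilde h)=0
\]
on the disc. Shrink the disc, and replace $\tilde h$ by its conjugate if necessary. Then a single irreducible factor of $\Phi$ vanishes identically at $(f,g\circ\tilde h)$.
\end{proof}

\subsection{From Local to Global}

\begin{proof}[Proof of Theorem~\ref{thm:places}]
By Propositions~\ref{prop:high} and~\ref{prop:low}, $h$ is locally algebraic. In the notation of Definition~\ref{def:localg}, choose $y\in W$ and put $y'=\tilde hy$. Use $y$ and $y'$ to regard $K$ and $L$ as subfields of $\C$. Their compositum $M$ is finite over both, because $\Phi_j(t_j,g_j)=0$. Define continuous maps
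\[
\pi_1,\pi_2\colon\Pl(M)\to\Pl(L),\qquad\pi_1(P)=h(P|_K),\quad\pi_2(P)=P|_L .
\]

Let $\mu\in\Emb(M)$ be close to the inclusion. The values of $g_j$ at $\mu|_L$ and at $\tilde h(\mu|_K)$ are both roots of $\Phi_j(\mu(t_j),T')$, close to the simple root $g_j(y')$. So they are equal. The $g_j$ are local coordinates at $y'$, and hence $\mu|_L=\tilde h(\mu|_K)$. Thus $\pi_1=\pi_2$ on a non-empty open set $\Omega\subseteq\Pl_\infty(M)$.

We claim that $\pi_1=\pi_2$ everywhere. Otherwise, since $\Pl(L)$ is Hausdorff and the non-central places are dense, they differ at some $P\in\Pl_{\ell_1}(M)$. Say $\pi_1P\in\Pl_\ell(L)$. Choose $Q\in\Omega$ with $\pi_2Q\neq\pi_1P$. Choose a transcendental $g\in L$ with $|g|<1/2$ at $\pi_1P$, and $|g|>1$ at $\pi_2P$ and $\pi_2Q$. Put
\[
G=\{P'\in\Pl_\ell(L):|g|_{P'}<1/2\}.
\]

On a model $\Gamma$ of $M$, take open neighbourhoods $W_1\subseteq\Gamma_{\ell_1}$ of $P$ and $W_2\subseteq\Gamma_\infty$ of $Q$, whose generic points lie in $\pi_1^{-1}(G)$ and $\Omega$ respectively. Let $x$ be a closed point given by Lemma~\ref{lem:separation}, and take $v\in T(x)$. By Lemma~\ref{lem:incidence}(ii), $v$ lies in the closures of both $\Omega$ and $\pi_1^{-1}(G)$. Hence $v|_L=\pi_1v$ lies in the closure of $G$.

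However, the minimal polynomial $R$ of $g(x)$ has no root in the $\ell$-adic disc $|T|\leq1/2$. So for $\lambda\in\Q$ with $|\lambda|_\ell$ large, $D(\lambda R(g))$ is a neighbourhood of $v|_L$ that misses $G$. This contradiction proves the claim.

It follows that two places of $M$ agree on $K$ if and only if they agree on $L$. By Cassels' theorem \cite{Cas}, every finitely generated field of characteristic zero embeds in some $\Q_p$. Apply this to a Galois closure of $M/K$. We obtain $[M:K]$ distinct embeddings $M\to\Q_p$ that agree on $K$, and which therefore induce the same place on $L$.

An embedding of a field in $\Q_p$ is determined by the place it induces, since $\Q$ is dense in $\Q_p$. So our embeddings agree on $L$, and hence on $M=KL$. Thus $M=K$, and by symmetry $M=L$. The equation $\pi_1=\pi_2$ now says that $h$ is induced by the isomorphism $y^{-1}\circ y'\colon L\to K$.

For uniqueness, suppose an automorphism $\varphi$ of $K$ fixes every place. Then $\iota\circ\varphi=\iota$ for an embedding $\iota\colon K\to\Q_p$, so $\varphi$ is the identity.
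\end{proof}

\section{Further Remarks and Discussion}

Ng and Vickers \cite[Definition 2.1]{NV} attach to each commutative ring a geometric theory of absolute values, valued in the upper reals. For fields, we can now say exactly how much that theory remembers.

\begin{corollary}\label{cor:morita}
Let $K,L$ be finitely generated fields of characteristic zero, with $K$ not a number field. Their geometric theories of absolute values have equivalent classifying toposes over $\mathrm{Set}$ if and only if $K\cong L$.
\end{corollary}
\begin{proof}
The models of the theory in $\mathrm{Set}$ are the absolute values on $K$. The subbasic opens $|f|<q$ generate the topology of $\av(K)$, because $|f|>q$ is equivalent to $|1/f|<1/q$ for $f\neq0$ and $q>0$. An equivalence of classifying toposes therefore induces a homeomorphism $\av(K)\cong\av(L)$, and the Main Theorem applies. The converse is clear.
\end{proof}

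\begin{discussion}[Number Fields]
For a number field, $\av(K)$ consists of countably many rays attached at the trivial absolute value. The basic neighbourhoods of that point contain almost all the rays entirely, together with an initial segment of each remaining ray. The Archimedean rays have an endpoint, and the others do not. So the homeomorphism type of $\av(K)$ records only the number of Archimedean places.

One transcendental element changes this completely. Theorem~\ref{thm:places} shows that the homeomorphism group of $\Pl(K(t))$ is $\mathrm{PGL}_2(K)\rtimes\mathrm{Aut}(K)$, and that this space determines the number field $K$.
\end{discussion}

\begin{discussion}[The Role of the Archimedean Places]
The proof for curves obtains its inequalities from the $p$-adic places. But it first has to separate the places trivial on $\Q$ from the $p$-adic ones, and it does so by recognising them as the boundary of the Archimedean places. In positive characteristic there is no such distinguished boundary, and our argument does not start.
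\end{discussion}

\begin{problem}
Does $\Pl(K)$ determine a finitely generated field $K$ of characteristic $p$, up to perfection, when the transcendence degree is large enough?
\end{problem}

Our proof relies on Baire's theorem and on ultrafilters, so it recovers the field only classically. From the standpoint of \cite{NV}, the natural next question is the following.

\begin{problem}
Is there a constructive reconstruction of $K$ from its point-free space of absolute values?
\end{problem}

\end{document}
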